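\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ran}{Ran}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Escape of solitons from Anderson localization]
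{Escape of solitons from Anderson localization for the cubic Schr\"odinger equation with a slowly decaying random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing cubic Schr\"odinger equation on the line with an attractive Anderson potential whose strength decays like $(\log|x|)^{-\kappa}$, $\kappa>2$. The linear operator almost surely has pure point spectrum, so all linear waves stay localized. We prove that for every positive mass, however small, the nonlinear equation has a solution of finite variance whose entire mass escapes to infinity. This solution converges in $H^1$ to a soliton at distance of order $t/(\log t)^{\kappa/2}$ from the origin. The proof uses an approximate solution and an adiabatic invariant for the radiation, both exponentially accurate in the inverse speed of the soliton. It requires no regularity of the potential.
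\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the cubic Schr\"odinger equation with a bounded real potential:
\begin{equation}\label{e:nls}
\begin{cases} i\D_t u=-\frac12\D_x^2u+V(x)u-|u|^2u,\\ u(0,x)=u_0(x)\in H^1(\R;\C).\end{cases}
\end{equation}
Put $\eta=\sech$. When $V\equiv0$, the \emph{soliton} $e^{i\mu^2t/2}\mu\eta(\mu(x-a))$ is a solution of mass $\|u\|_{L^2}^2=2\mu$, for any $a\in\R$ and $\mu>0$.

When $V$ is random, the operator $H=-\frac12\D_x^2+V$ typically has pure point spectrum. Every $u_0\in L^2$ then satisfies
\begin{equation}\label{e:loc}
\lim_{L\to\infty}\ \sup_{t\in\R}\ \int_{|x|>L}|e^{-itH}u_0|^2dx=0 .
\end{equation}
It is a long-standing question whether a weak cubic nonlinearity can destroy this localization; see \cite{fsw} and the survey \cite{fks}. We show that it can for the attractive Anderson model with a slowly decaying envelope,
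\begin{equation}\label{e:V}
V(x)=-\sum_{n\in\Z}g_n\,\omega_n\,f(x-n).
\end{equation}
Here $f\ge0$ is a nonzero function in $L^\infty$ supported in $[0,1]$, and the $\omega_n\ge0$ are independent, with a common density which is bounded and compactly supported. The envelope is one of
\begin{equation}\label{e:g}
g_n=\big(\log(2+|n|)\big)^{-\kappa},\ \ \kappa>2,\qquad\qquad g_n=(1+|n|)^{-\theta},\ \ 0<\theta<\tfrac12 .
\end{equation}
The size of $f$ is arbitrary.

\begin{thm}\label{t:random}
Let $V$ be given by \eqref{e:V} and \eqref{e:g}. Almost surely, both of the following hold.
\begin{enumerate}
\item[(i)] The operator $H$ has pure point spectrum. In particular \eqref{e:loc} holds for all $u_0\in L^2$.
\item[(ii)] For every $\mu>0$ there are a solution $u$ of \eqref{e:nls} of mass $2\mu$, with $xu_0\in L^2$, and real functions $a,\gamma$, such that as $t\to+\infty$
\[
\big\|u(t,x)-e^{i\gamma(t)}\mu\eta\big(\mu(x-a(t))\big)\big\|_{H^1_x}\to0,\qquad
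\int x^2|u(t,x)|^2dx\sim2\mu\,a(t)^2 .
\]
In the two cases of \eqref{e:g} we have, respectively,
\[
a(t)\asymp\frac{t}{(\log t)^{\kappa/2}},\qquad\qquad a(t)\asymp t^{2/(2+\theta)} .
\]
\end{enumerate}
\end{thm}

The symbol $\asymp$ means that the ratio stays between two positive constants. Taking $\mu$ small and translating in time, we obtain escaping solutions with arbitrarily small data in $H^1$. Equivalently, $u/\sqrt{2\mu}$ has unit mass and solves the equation with coupling constant $2\mu$ in front of the cubic term. Thus there is no coupling threshold below which all solutions stay localized, whatever the strength of the disorder.

Part (ii) is a consequence of a deterministic result.

\begin{thm}\label{t:det}
Let $V\in L^\infty(\R;\R)$ and $\mu>0$, and define the effective potential
\[
\ol V(a)=\frac\mu2\int V(x)\eta^2\big(\mu(x-a)\big)dx .
\]
Suppose that $V(x)(\log x)^2\to0$ as $x\to+\infty$. Suppose also that, for some $A\ge1$ and all large positive $x$, we have $V(x)\le0$ and $\ol V(x)\le-x^{-A}$. Then there are a solution $u$ of \eqref{e:nls} of mass $2\mu$, with $xu_0\in L^2$, and smooth real functions $a,\gamma$, such that as $t\to+\infty$
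\begin{equation}\label{e:speed}
a(t)\to+\infty,\qquad \dot a(t)=(1+o(1))\sqrt{-2\ol V(a(t))},
\end{equation}
\[
\big\|u(t,x)-e^{i\gamma(t)}\mu\eta\big(\mu(x-a(t))\big)\big\|_{H^1_x}=\Oh(\dot a(t)),\qquad
\|(x-a(t))u(t,x)\|_{L^2_x}=\Oh\big(a(t)^{1/2}\big).
\]
\end{thm}

To leading order, \eqref{e:speed} is the motion at zero energy for the classical Hamiltonian $\frac12v^2+\ol V(a)$. Heuristically, a soliton of speed $v$ radiates at a rate $e^{-c/v}$, and the hypothesis $V=o((\log x)^{-2})$ makes this rate smaller than any negative power of $a$.

Most of the literature on nonlinear Anderson localization treats stationary disorder on the lattice. Simulations by Pikovsky--Shepelyansky \cite{ps} and Flach--Krimer--Skokos \cite{fksk} show subdiffusive spreading. The rigorous results go in the opposite direction. Bourgain--Wang \cite{bw} construct localized quasi-periodic solutions, and Wang--Zhang \cite{wz} prove localization for polynomially long times; see \cite{super} for recent work on longer times. Cong--Shi \cite{cs} and De Roeck--Giacomin--Hannani--Huveneers \cite{dghh} bound the rate of spreading from above. In the continuum, Kivshar--Gredeskul--S\'anchez--V\'azquez \cite{kgsv} predicted that solitons can cross random media much thicker than the localization length. Bronski \cite{br} and Garnier \cite{ga} studied this effect in the limit of weak disorder. We know of no earlier proof that a solution of the cubic equation \eqref{e:nls} escapes to infinity through a random potential with pure point spectrum.

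For deterministic potentials, Bambusi--Maspero \cite{bm} show that the mechanical energy of a slow soliton in a small Schwartz potential is almost conserved for polynomially long times. Naumkin--Rapha\"el \cite{nr} construct solitons which escape from smooth decaying potentials, and theirs is the result closest to Theorem \ref{t:det}. The difficulty with \eqref{e:V} is that the potential is rough, the force $\ol V'$ is not absolutely integrable, and the linear flow does not disperse.

Theorem \ref{t:random} does not settle the question in all its forms. We use both the sign and the decay of $V$, so stationary disorder and disorder of mean zero are not covered, and neither is the lattice. Our solutions are special ones, and we do not claim that they are stable.

We use several known ideas. Restricting the Hamiltonian to the solitons, and correcting the profile by inverting the linearized operator, follows Holmer--Zworski \cite{hz1,hz2} and Datchev--Ventura \cite{dv}; see also \cite{fgjs}. Iteration with Cauchy estimates up to an exponentially small error is Neishtadt's method \cite{nei}; see \cite{kw} for slow manifolds in infinite dimensions. Corrected spectral projections come from linear adiabatic theory \cite{jp,nen}, and solving backward from infinity comes from \cite{me,mm}. The main new point is a polynomial bound for the linearized flow, Lemma \ref{l:linear}. We prove it in the laboratory frame, where $V$ is constant in time and only the analytic function $\eta$ moves.

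The model \eqref{e:V} was studied at negative energies in \cite{fgkm}. For decaying disorder of mean zero, pure point spectrum is well known \cite{si,kls,bmt}. We adapt the argument of \cite{kls} to obtain (i).

The paper is organized as follows.
\begin{itemize}
\item In Section \ref{s:ham} we write down equations for a moving profile of fixed mass and energy.
\item In Section \ref{s:spec} we study the projection onto the positive frequencies of the linearized operator.
\item In Section \ref{s:evol} we construct the approximate solution and the adiabatic invariant, and prove Theorem \ref{t:det}.
\item In Section \ref{s:final} we deduce Theorem \ref{t:random}.
\item Appendix \ref{a:iter} contains the iteration lemma, and Appendix \ref{a:loc} the proof of linear localization.
\end{itemize}

\section{Hamiltonian structure and profile equations}\label{s:ham}

This section has three parts. We first recall the conserved quantities and the linearized operators, then introduce the effective speed and a family of weights, and finally put the equations for the profile in fixed point form.

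Until the end of Section \ref{s:evol}, $V$ is as in Theorem \ref{t:det}. The substitution $u(t,x)=\mu\tilde u(\mu^2t,\mu x)$ replaces $V$ by $\mu^{-2}V(\cdot/\mu)$. After increasing $A$, we may therefore assume $\mu=1$. We write $\|\cdot\|$ for the $L^2$ norm and the corresponding operator norm.

\subsection{Conserved quantities}
Put
\[
\la u,w\ra=\re\int u\ol w,\qquad \Omega(u,w)=\im\int u\ol w .
\]
Equation \eqref{e:nls} is globally well posed in $H^1$, with uniqueness in $L^\infty_{\rm loc}H^1$. It conserves the mass and the action
\[
S_V(u)=\int\tfrac14|\D_xu|^2+\tfrac14|u|^2+\tfrac12V|u|^2-\tfrac14|u|^4 ,
\]
and these two quantities bound the $H^1$ norm. Data in $H^2$, which is the domain of $H$, give solutions in $C(\R;H^2)\cap C^1(\R;L^2)$. See \cite{caz} for these facts. Let $S_*=S_0(\eta)$.

We write $y=x-a$ and $\eta_a=\eta(x-a)$, and a prime on these functions denotes $\D_x$. The Hessian of $S_0$ at its critical point $\eta_a$ acts on real and imaginary parts by
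\[
L_+=-\tfrac12\D_x^2+\tfrac12-3\eta_a^2,\qquad L_-=-\tfrac12\D_x^2+\tfrac12-\eta_a^2 .
\]
We have $\int y\eta_a\eta_a'=-1$ and
\begin{equation}\label{e:kernel}
L_-\eta_a=0,\qquad L_+\eta_a'=0,\qquad L_-(y\eta_a)=-\eta_a',\qquad L_+(y\eta_a)'=-\eta_a .
\end{equation}
We use the following result of Weinstein \cite{we}; see also \cite{hz1}.

\begin{lem}\label{l:wein}
Let $a\in\R$ and $\phi\in L^2(\R;\R)$. If $\int\phi\eta_a'\ne0$, then $\la L_+p,p\ra\ge c\|p\|_{H^1}^2$ for all real $p$ orthogonal to $\eta_a$ and $\phi$. If $\int\phi\eta_a\neq0$, then $\la L_-q,q\ra\ge c\|q\|^2_{H^1}$ for all real $q$ orthogonal to $\phi$. Here $c>0$ depends only on $\phi(\cdot+a)$.
\end{lem}

\subsection{Effective speed and weights}
We will use four small absolute constants $\tau,\rho,r,\delta$. Constants $C$ in this section and the next do not depend on them. Choose $x_0$ so large that
\[
V=V_0+V_1,\qquad V_1=V\mathbf 1_{\{x>x_0\}},\qquad -\delta\le V_1\le0,
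\]
and define
\[
\eps(a)=\Big(-\int V_1\eta_a^2\,dx\Big)^{1/2}.
\]
The restriction of $S_{V_1}$ to moving solitons is $S_{V_1}(e^{ivy}\eta_a)=S_*+\frac12v^2-\frac12\eps(a)^2$, so $\eps(a)$ is the speed on the level $S_*$. Since $\eps(a)^2=-2\ol V(a)+\Oh(e^{-2a})$, for large $a$ we have
\begin{equation}\label{e:eps}
a^{-A}\le\eps(a)=o(1/\log a).
\end{equation}

From now on $b$ is a large real number, and $a$ may be complex with $|a-b|<2\rho$. Terms $o(1)$ tend to zero as $b\to\infty$, uniformly in such $a$. The addition formula for $\cosh$ gives $\eta_a/\eta_b=1+\Oh(|a-b|)$ uniformly in $x$. Because $V_1\le0$, it follows that $\eps$ is holomorphic near the real axis, that $\eps(a)/\eps(b)=1+\Oh(|a-b|)$, and that $\D_a\eps/\eps=\Oh(1)$. In particular $\eps(b)\asymp\eps(b')$ when $|b-b'|\le2$.

We use the weights
\[
m_b(x)=1+\eps(b)\cosh\big(\tau(x-b)\big).
\]
They satisfy $|m_b'|,|m_b''|\le\tau m_b$, and $m_b\asymp m_{b'}$ when $|b-b'|\le2$. Conjugation by $m_b^{\pm1}$ therefore changes $\D_x^2\colon H^2\to L^2$ by $\Oh(\tau)$. By \eqref{e:eps},
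\begin{equation}\label{e:far}
\sup_{|x-b|\ge\sqrt b}\ m_b(x)^{-1}=\Oh(b^{-\infty}),
\end{equation}
where $\Oh(b^{-\infty})$ means $\Oh(b^{-N})$ for every $N$. The region in \eqref{e:far} contains the support of $V_0$. We also have
\begin{equation}\label{e:force}
\|m_bV_1\eta_a\|=o(\eps(b)),\qquad \|m_bV_1y\eta_a\|=o(1).
\end{equation}
Indeed, $\|V_1\eta_b\|^2\le\eps(b)^2\sup_{x>b/2}|V|+Ce^{-b}$, and the remaining terms are handled by dominated convergence.

\subsection{Profile equations}
We look for a solution $e^{i\gamma(t)}U(a(t),x)$, where $U=U_1+iU_2$ and
\begin{equation}\label{e:ansatz}
U_1=\eta_a+\eps p,\qquad U_2=\eps(y\eta_a+q),\qquad \dot a=v=\eps(1+s),\qquad\dot\gamma=\tfrac12+\eps\nu .
\end{equation}
The unknowns $p,q$ are functions of $(a,x)$, and $s,\nu$ are functions of $a$. With $V_1$ in place of $V$, the error in \eqref{e:nls} is $e^{i\gamma}\cE$, where
\begin{equation}\label{e:E}
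\cE=iv\D_aU-S_{V_1}'(U)-\eps\nu U,\qquad S_{V}'(U)=\big(-\tfrac12\D_x^2+\tfrac12+V-|U|^2\big)U .
\end{equation}
Write $\cE=\cE_1+i\cE_2$. The quantities $\cE_1$, $\cE_2$, $|U|^2=U_1^2+U_2^2$ and $S_{V_1}(U)$ are polynomial in $U_1,U_2$ and their derivatives. For complex values of $a$ and of the unknowns, we define them by the same polynomials.

Add two scalar unknowns $\alpha,\beta$, and put
\[
X=(p,q,s,\nu,\alpha,\beta),\qquad \|X\|_b=\|m_bp\|_{H^2}+\|m_bq\|_{H^2}+|s|+|\nu|+|\alpha|+|\beta| .
\]
The equations we wish to solve are $F=0$, where
\[
F=\Big(\alpha\eta_a'-\frac{\cE_1}{\eps},\ \ \beta\eta_a-\frac{\cE_2}{\eps},\ \ \frac{\int|U|^2-2}{2\eps},\ \ \int p\eta_a',\ \ \int q\eta_a,\ \ \frac{S_*-S_{V_1}(U)}{\eps^2}\Big).
\]
The first two components are measured in the norm $\|m_b\,\cdot\|$, and we again write $\|\cdot\|_b$ for the resulting norm. The constraints on the mass and the action will force $\alpha$ and $\beta$ to be negligible. Define
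\[
\cM_aX=\Big(L_+p+\nu\eta_a+\alpha\eta_a',\ \ L_-q+s\eta_a'+\beta\eta_a,\ \int p\eta_a,\ \int p\eta_a',\ \int q\eta_a,\ \int q\eta_a'\Big).
\]

\begin{lem}\label{l:profile}
Let $\tau,\rho$ be small, $b$ large, and $|a-b|<2\rho$. Then $\cM_a$ has an inverse bounded by $C$ in the norms $\|\cdot\|_b$, and
\[
F=\cM_aX+G(a,X)+v\,(\D_aq,-\D_ap,0,0,0,0).
\]
The map $G$ is holomorphic, and for $\|X\|_b\le1$ it satisfies
\begin{equation}\label{e:G}
\|G(a,X)\|_b\le C\big(\|X\|_b^2+\delta\|X\|_b\big)+o(1).
\end{equation}
\end{lem}

\begin{proof}
Insert \eqref{e:ansatz} into \eqref{e:E}, and use $\D_a\eta_a=-\eta_a'$ and \eqref{e:kernel}. With errors in the weighted norm,
\begin{align*}
-\cE_1/\eps&=L_+p+\nu\eta_a+\eps^{-1}V_1\eta_a+V_1p+v\D_aq+\Oh(\eps(b)),\\
-\cE_2/\eps&=L_-q+s\eta_a'+V_1(y\eta_a+q)-v\D_ap+\Oh(\eps(b)).
\end{align*}
The error terms do not involve $\D_aX$. The third component of $F$ is $\int p\eta_a+\Oh(\eps(b))$. In the expansion of $S_{V_1}(U)-S_*$, the term $\frac12\eps^2\int y\eta_aL_-(y\eta_a)=\frac12\eps^2$ cancels $\frac12\int V_1\eta_a^2$. What remains is
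\begin{multline*}
\frac{S_{V_1}(U)-S_*}{\eps^2}=-\int q\eta_a'+\frac12\int(pL_+p+qL_-q)\\+\frac1\eps\int V_1\eta_ap+\frac12\int V_1\big(p^2+(y\eta_a+q)^2\big)+\Oh(\eps(b)).
\end{multline*}
Together with \eqref{e:force}, these formulas give \eqref{e:G}.

To invert $\cM_a$, first take $a=b$ and omit the weight. The last four components determine the projections of $p$ and $q$ onto the span of $\eta_b,\eta_b'$. By Lemma \ref{l:wein}, both $L_\pm$ are coercive on the orthogonal complement of this span. The first two components therefore determine the rest of $p,q\in H^2$, and then $\nu,\alpha,s,\beta$. Conjugating by $m_b$ and moving $a$ changes the operator by $\Oh(\tau+\rho+\eps(b))$, so a Neumann series completes the proof.
\end{proof}

\section{Spectral estimates}\label{s:spec}

We write the linearized equation as a system for $\vec w=(w,\ol w)$. On $L^2(\R;\C^2)$ define
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad [Y,Y']_\sigma=\int\sigma Y\cdot\ol{Y'},\qquad\text{so that}\quad[\vec w,\vec z\,]_\sigma=2i\Omega(w,z).
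\]
Brackets without a subscript denote commutators. The linearized operator at \eqref{e:ansatz}, with potential $V_1$, is $\cH=\cH_\infty+\cW$, where
\[
\cH_\infty=\sigma\big(-\tfrac12\D_x^2+\tfrac12+\eps\nu+V_1\big),\qquad
\cW=-\sigma\begin{pmatrix}2|U|^2&(U_1+iU_2)^2\\(U_1-iU_2)^2&2|U|^2\end{pmatrix}.
\]
If $a$ and $X$ are real, then $\sigma\cH$ is self-adjoint. Let $\cH^0_b$ be the operator obtained by setting $U=\eta_b$, $\nu=0$ and $V_1=0$.

\begin{lem}\label{l:proj}
Let $\cG$ be a bounded perturbation of $-\frac12\sigma\D_x^2$. Suppose that its resolvent $R(z)=(\cG-z)^{-1}$ exists on the upward oriented line $\Gamma=\{\re z=c_*\}$, where $0<c_*<\frac14$. Then $|z|\,\|R(z)\|$ and $\|R(z)\|_{L^2\to H^2}$ are bounded on $\Gamma$, and
\begin{equation}\label{e:proj}
P(\cG)=\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\Gamma R(z)\,dz
\end{equation}
is a bounded projection commuting with $R(z)$. For $Y\in H^2$,
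\begin{equation}\label{e:proj2}
P(\cG)Y=\frac1{2\pi i}\int_\Gamma z^{-1}R(z)\,\cG Y\,dz .
\end{equation}
\end{lem}

\begin{proof}
Compare $\cG$ with the self-adjoint operator $\sigma(-\frac12\D_x^2+\frac12)$. A Neumann series for large $|z|$ gives the bounds, and shows that the two resolvents differ by $\Oh(|z|^{-2})$. Hence \eqref{e:proj} converges strongly. The identity $R(z)Y=z^{-1}(R(z)\cG Y-Y)$ gives \eqref{e:proj2}.

Put $Q_k=\frac1{2\pi i}\int_\Gamma z^{-k}R(z)dz$, so that $P(\cG)=\cG Q_1$ and $\cG Q_2=Q_1$. The resolvent identity on two nearby parallel lines gives $Q_1^2=Q_2$. Thus $P(\cG)^2=P(\cG)$ on the domain of $\cG^2$, which is dense.
\end{proof}

The symmetries of the free equation generate the vectors
\[
e_1=i\eta_a,\qquad e_2=-\eta_a',\qquad e_3=iy\eta_a,\qquad e_4=(y\eta_a)' .
\]
For real $a$, their only nonzero pairings, up to antisymmetry, are
\begin{equation}\label{e:pair}
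\Omega(e_1,e_4)=1,\qquad\Omega(e_2,e_3)=-1 .
\end{equation}

\begin{prop}\label{p:free}
There is $c_*\in(0,\frac14)$ such that Lemma \ref{l:proj} applies to $\cH^0_b$. The projection $\Pi_b=P(\cH_b^0)$ satisfies, with $a=b$ and absolute constants $c,C>0$,
\begin{equation}\label{e:free}
[Y,Y]_\sigma\ge c\|Y\|^2\quad\text{for }Y\in\Ran\Pi_b,\qquad\quad
\|w\|\le C\Big(\|\Pi_b\vec w\|+\sum_{j=1}^4|\Omega(w,e_j)|\Big).
\end{equation}
\end{prop}

\begin{proof}
By translation invariance we may drop the index $b$. Let $\cN$ be the complex span of the $\vec e_j$, and let $\cN^\perp$ be its complement with respect to $[\cdot,\cdot]_\sigma$. By \eqref{e:pair} and \eqref{e:kernel}, $L^2=\cN\oplus\cN^\perp$, both summands are invariant, and $\cH^0$ is nilpotent on $\cN$. Lemma \ref{l:wein}, after complexification, gives
\begin{equation}\label{e:coer}
[\cH^0Y,Y]_\sigma\ge c_0\|Y\|^2_{H^1},\qquad Y\in\cN^\perp\cap H^1,
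\end{equation}
where we may take $0<c_0<\frac12$. It follows that every eigenvalue $z$ of $\cH^0$ on $\cN^\perp$ is real, with $|z|\ge c_0$. The operator $\cH^0$ is a relatively compact perturbation of $\sigma(-\frac12\D_x^2+\frac12)$, so $\cH^0-z$ is Fredholm of index zero for $|\re z|<\frac12$. Hence it is invertible on $\cN^\perp$ for $|\re z|<c_0$. We take $c_*=c_0/2$. Then $\Pi$ vanishes on $\cN$.

Give $\cN^\perp\cap H^1$ the inner product $(Y,Y')_*=[\cH^0Y,Y']_\sigma$ from \eqref{e:coer}. On this space $(\cH^0)^{-1}$ is bounded and self-adjoint, because $((\cH^0)^{-1}Y,Y')_*=[Y,Y']_\sigma$. By \eqref{e:proj}, $\Pi$ is its positive spectral projection. So $[\cdot,\cdot]_\sigma$ is nonnegative on $\Ran\Pi$, first for vectors in $H^1$ and then by density. Since $\sigma R(z)^*\sigma=R(\ol z)$, the projection $\Pi$ is symmetric for $[\cdot,\cdot]_\sigma$. For $Y\in\Ran\Pi$, the Cauchy--Schwarz inequality now gives
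\[
\|Y\|^2=[Y,\Pi\sigma Y]_\sigma\le[Y,Y]_\sigma^{1/2}\,\|\Pi\|\,\|Y\| .
\]
This is the first inequality in \eqref{e:free}.

The conjugation $\mathcal C(Y_1,Y_2)=(\ol{Y_2},\ol{Y_1})$ anticommutes with $\cH^0$. By \eqref{e:proj}, $1-\Pi-\mathcal C\Pi\mathcal C$ is therefore the Riesz projection at $0$, that is, the projection onto $\cN$ along $\cN^\perp$. Since $\mathcal C\vec w=\vec w$, the second inequality follows.
\end{proof}

Next we perturb $\cH$ by an operator $K$ localized near the soliton. Let $\fA$ and $\fB$ be the spaces of operators with the norms
\[
\|T\|_{\fA,b}=\max_{j=-1,0,1}\|m_b^{j}Tm_b^{-j}\|,\qquad\|K\|_{\fB,b}=\|m_bKm_b\| .
\]
As sets they do not depend on $b$. The space $\fA$ is a Banach algebra and $\fB$ is a two-sided ideal in it. Put $P_\infty=\frac12(1+\sigma)$.

\begin{prop}\label{p:P}
Let $\tau,\rho,r,\delta$ be small and $b$ large. On the set
\[
|a-b|<2\rho,\qquad\|X\|_b<2r,\qquad\|K\|_{\fB,b}<2r,
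\]
the projection $P=P(\cH-K)$ is defined, and $P-P_\infty$ is a holomorphic function of $(a,X,K)$ with values in $\fB$. Moreover
\begin{gather*}
\|P-P_\infty\|_{\fB,b}\le C,\qquad\|P-\Pi_b\|\le C(\rho+r+\delta+\eps(b)),\\
\|PY\|\le C\|(\cH-K)Y\|\quad\text{for }Y\in H^2 .
\end{gather*}
\end{prop}

\begin{proof}
Conjugation by $m_b^{\pm1}$ changes $\cH_b^0\colon H^2\to L^2$ by $\Oh(\tau)$. By Lemma \ref{l:proj} and a Neumann series, the resolvent of $\cH^0_b$ on $\Gamma$ is $\Oh(|z|^{-1})$ in $\fA$. The operator $\cH-K-\cH_b^0$ is holomorphic with values in $\fA$, and has norm $\Oh(\rho+r+\delta+\eps(b))$. So the resolvent of $\cH-K$ is holomorphic in $(a,X,K)$ and is also $\Oh(|z|^{-1})$ in $\fA$. With the resolvent identity and \eqref{e:proj2}, this proves the last two bounds.

The same resolvent estimate holds for $\cH_\infty$, and $P(\cH_\infty)=P_\infty$ by the spectral theorem. Hence
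\[
P-P_\infty=-\frac1{2\pi i}\int_\Gamma(\cH-K-z)^{-1}(\cW-K)(\cH_\infty-z)^{-1}dz .
\]
Since $m_bU_1$ and $m_bU_2$ are bounded, $\cW$ is bounded and holomorphic in $\fB$. The integral therefore converges absolutely and uniformly in $\fB$.
\end{proof}

\section{Approximate evolution and proof of Theorem \ref{t:det}}\label{s:evol}

We now choose $X$ and $K$ as functions of $a$. From here on $\D_aP$ denotes the total derivative of $P=P(\cH-K)$.

\begin{prop}\label{p:approx}
For large real $a$ there are smooth functions $X(a)$ and $K(a)$, with $X$ real, such that $\|\D_a^kX\|_a+\|\D_a^kK\|_{\fB,a}\to0$ for every $k\ge0$, and
\begin{gather}
\|\D_a^k\cE\|+\big|\D_a^k(\|U\|^2-2)\big|+\big|\D_a^k(S_{V_1}(U)-S_*)\big|=\Oh(a^{-\infty}),\qquad k=0,1,\label{e:res}\\
\big\|iv\D_aP-[\cH+\sigma V_0,P]\big\|=\Oh(a^{-\infty}).\label{e:adiab}
\end{gather}
\end{prop}

\begin{proof}
Consider the system
\begin{equation}\label{e:system}
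X=-\cM_a^{-1}\big(G(a,X)+v(\D_aq,-\D_ap,0,0,0,0)\big),\qquad K=iv[\D_aP,P].
\end{equation}
With $Z=(X,K)$ and the maximum of the two norms, it has the form
\[
Z=\Phi_0(a,Z)+\Phi_1(a,Z)\D_aZ .
\]
Restrict to $|a-b|<\rho$ and $\|Z\|_b<r$. By Proposition \ref{p:P} and Cauchy's estimates, the first and second derivatives of $P$ in $(a,X,K)$ are bounded in $\fB$, uniformly in $b$. Because of the factor $v$, the map $\Phi_1$ and the $K$ component of $\Phi_0$ are $\Oh(\eps(b))$, and so are their derivatives in $Z$. By \eqref{e:G} and Cauchy's estimates, the $X$ component of $\Phi_0$ is $o(1)$ at $Z=0$, and its derivative is at most $C(r+\delta)+o(1)$.

Thus Lemma \ref{l:iter} applies if $r$ and $\delta$ are small. It gives a solution of \eqref{e:system} up to $\Oh(a^{-\infty})$, with the stated bounds on derivatives. The first equation does not involve $K$ and has real coefficients for real $a$, so $X$ is real.

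By Lemma \ref{l:profile}, $F=\Oh(a^{-\infty})$. We use the following consequence of interpolation on unit intervals: if a function of $a$ is $\Oh(a^{-\infty})$ and its second derivative is bounded, then its first derivative is $\Oh(a^{-\infty})$. This proves \eqref{e:res} for the mass and the action. From \eqref{e:E} we then find that
\[
\la\cE,iU\ra=\tfrac12v\,\D_a\|U\|^2,\qquad\la\cE,\D_aU\ra=-\D_aS_{V_1}(U)-\tfrac12\eps\nu\,\D_a\|U\|^2
\]
are both $\Oh(a^{-\infty})$. On the other hand,
\[
\cE=\eps(\alpha\eta_a'+i\beta\eta_a)+\Oh(a^{-\infty}),\qquad iU=i\eta_a+o(1),\qquad\D_aU=-\eta_a'+o(1).
\]
So $\eps\alpha$ and $\eps\beta$ are $\Oh(a^{-\infty})$. The same follows for $\cE$, and by interpolation for $\D_a\cE$.

Differentiating $P^2=P$ gives $[[\D_aP,P],P]=\D_aP$. Also $P$ preserves $H^2$, and $[\cH,P]=[K,P]$ there. Therefore
\[
iv\D_aP-[\cH,P]=\big[\,iv[\D_aP,P]-K,\,P\,\big]=\Oh(a^{-\infty}).
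\]
Finally $[\sigma V_0,P]=[\sigma V_0,P-P_\infty]$, which is $\Oh(a^{-\infty})$ by Proposition \ref{p:P} and \eqref{e:far}.
\end{proof}

Let $a(t)$ solve $\dot a=v(a)$ with a large initial value, and let $\dot\gamma=\frac12+\eps\nu$. Then \eqref{e:speed} holds. By \eqref{e:eps}, for large $t$,
\[
ct^{1/(A+1)}\le a(t)=o(t),\qquad v\ge t^{-A}.
\]
In particular $\Oh(a^{-\infty})$ and $\Oh(t^{-\infty})$ mean the same thing. We now regard all quantities as functions of $t$.

The error for the full potential is $\tilde\cE=\cE-V_0U$. By \eqref{e:res} and \eqref{e:far}, both $\tilde\cE$ and $\D_t\tilde\cE$ are $\Oh(t^{-\infty})$ in $L^2$. The function $u=e^{i\gamma}(U+w)$ solves \eqref{e:nls} exactly when
\begin{equation}\label{e:w}
\cD w=-\tilde\cE-2U|w|^2-\ol Uw^2-|w|^2w,
\end{equation}
where $\cD$ is the real-linear operator
\[
\cD w=i\D_tw-\big(-\tfrac12\D_x^2+\dot\gamma+V\big)w+2|U|^2w+U^2\ol w .
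\]
In vector form, $(i\D_t-\cH-\sigma V_0)\vec w=\sigma\overrightarrow{\cD w}$. Since $\sigma\cH+V_0$ is self-adjoint,
\begin{equation}\label{e:omega}
\frac d{dt}\Omega(w,z)=\Omega(-i\cD w,z)+\Omega(w,-i\cD z).
\end{equation}
For the same reason, and by \eqref{e:adiab},
\begin{equation}\label{e:inv}
\Big|\frac d{dt}[P\vec w,P\vec w]_\sigma\Big|\le C\|P\vec w\|\,\big(\|\cD w\|+\Oh(t^{-\infty})\|w\|\big).
\end{equation}
The quadratic form in \eqref{e:inv} is our adiabatic invariant.

Phase rotation and time translation give two approximate solutions of $\cD z=0$:
\[
z_1=iU=e_1+o(1),\qquad z_2=\D_tU+i\eps\nu U=v\,(e_2+o(1)).
\]
Indeed $\cD z_1=i\tilde\cE$ and $\cD z_2=(\D_t+i\eps\nu)\tilde\cE$, and both are $\Oh(t^{-\infty})$.

We take $\rho,r,\delta$ so small that the difference $P-\Pi_a$ can be absorbed in \eqref{e:free}. For large $t$ and all $w\in L^2$ we then have
\begin{gather}
c\|P\vec w\|^2\le[P\vec w,P\vec w]_\sigma\le\|P\vec w\|^2,\label{e:pos}\\
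\|w\|\le C\big(\|P\vec w\|+|\Omega(w,z_1)|+v^{-1}|\Omega(w,z_2)|+|\Omega(w,e_3)|+|\Omega(w,e_4)|\big).\label{e:control}
\end{gather}

\begin{lem}\label{l:z}
We have $\|P\vec z_1\|+\|P\vec z_2\|+|\Omega(z_1,z_2)|=\Oh(t^{-\infty})$.
\end{lem}

\begin{proof}
Since $\Omega(z_1,z_2)=\frac12v\D_a\|U\|^2$, the last term is covered by \eqref{e:res}. Next, $\cH\vec z_j=i\D_t\vec z_j+\Oh(t^{-\infty})\to0$ and $K\to0$. The last bound of Proposition \ref{p:P} gives $P\vec z_j\to0$. By \eqref{e:inv}, the derivative of $[P\vec z_j,P\vec z_j]_\sigma$ is $\Oh(t^{-\infty})$. Integrate from $+\infty$ and apply \eqref{e:pos}.
\end{proof}

\begin{lem}[Polynomial bound for the linearized flow]\label{l:linear}
Let $M>2A+2$. There are $T_0$ and $C$ with the following property. Suppose that $T_0\le T_1\le T$, and that $w\in C([T_1,T];H^2)\cap C^1([T_1,T];L^2)$ satisfies
\[
w(T)=0,\qquad\|w(t)\|\le1,\qquad\|\cD w(t)\|\le t^{-M}\qquad\text{on }[T_1,T].
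\]
Then $\|w(t)\|\le Ct^{2A+2-M}$ on $[T_1,T]$.
\end{lem}

We first deduce the theorem from this lemma, whose proof closes the section.

\begin{proof}[Proof of Theorem \ref{t:det}]
For large $T$, let $u_T=e^{i\gamma}(U+w_T)$ be the solution of \eqref{e:nls} with $w_T(T)=0$. It takes values in $H^2$. By the conservation laws it is bounded in $H^1$, uniformly in $t$ and $T$. Hence $\|w_T\|_{L^\infty}\le C\|w_T\|^{1/2}$, and \eqref{e:w} gives
\[
\|\cD w_T\|\le C\|w_T\|^{3/2}+\Oh(t^{-\infty}).
\]
Put $N=4A+8$, and suppose that $\|w_T\|\le t^{-N}$ on $[T_1,T]$, where $T_1\ge T_0$. If $T_0$ is large, then $\|\cD w_T\|\le t^{1-3N/2}$ there. Lemma \ref{l:linear} gives
\[
\|w_T(t)\|\le Ct^{2A+3-3N/2}=Ct^{-N-1}\le\tfrac12t^{-N},
\]
after a further increase of $T_0$ which does not depend on $T$. By continuity, $\|w_T\|\le t^{-N}$ on all of $[T_0,T]$.

Conservation of $S_V$, \eqref{e:res} and \eqref{e:far} give $S_V(U+w_T)-S_V(U)=\Oh(t^{-\infty})$ on $[T_0,T]$. The left side equals
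\[
\la S_V'(U),w_T\ra+\tfrac14\|\D_xw_T\|^2+\Oh(\|w_T\|^2),
\]
and $S_V'(U)$ is bounded in $L^2$. Therefore
\begin{equation}\label{e:H1}
\|w_T(t)\|_{H^1}\le Ct^{-N/2},\qquad T_0\le t\le T .
\end{equation}

To bound the variance, let $\phi=(|x-a(t)|-a(t)^{1/2})_+$. Then $|\D_t\phi|,|\D_x\phi|\le1$ for large $t$. Local conservation of mass, \eqref{e:far} and \eqref{e:H1} give
\[
\Big|\frac d{dt}\|\phi u_T\|\Big|\le2\|u_T\|_{H^1(\{\phi>0\})}\le Ct^{-N/2}.
\]
This is justified by using $\min(\phi,L)$ and letting $L\to\infty$. At time $T$ we have $\|\phi u_T\|=\|\phi U\|\le C$. Hence
\begin{equation}\label{e:var}
\|(x-a(t))u_T(t)\|\le Ca(t)^{1/2},\qquad T_0\le t\le T .
\end{equation}

The $u_T$ are bounded in $L^\infty H^1$, and their time derivatives are bounded in $L^\infty H^{-1}$. Along a sequence $T\to\infty$ they converge to a function $u$, locally uniformly in $(t,x)$ and weakly in $H^1$ for each $t$. The limit solves \eqref{e:nls}, so by uniqueness it belongs to $C(\R;H^1)$. The bounds \eqref{e:H1} and \eqref{e:var} pass to the limit.

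Since $\|U-\eta_a\|_{H^1}+t^{-N/2}=\Oh(v)$, this proves the estimates of the theorem. The mass of $u$ is constant and tends to $2$, so it equals $2$. Finally $xu_0\in L^2$, because $|\frac d{dt}\|xu\||\le\|\D_xu\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:linear}]
Integrate \eqref{e:inv}, and \eqref{e:omega} with $z=z_1,z_2$, backward from $T$. Using \eqref{e:pos}, we obtain
\begin{equation}\label{e:three}
\|P\vec w\|+|\Omega(w,z_1)|+|\Omega(w,z_2)|\le Ct^{1-M}.
\end{equation}
By \eqref{e:pair}, for large $t$ there are unique real $c_1(t),c_2(t)$ such that
\[
w=c_1z_1+c_2z_2+\xi,\qquad\Omega(\xi,e_3)=\Omega(\xi,e_4)=0 .
\]
They are $C^1$, vanish at $T$, and satisfy $|c_1|+v|c_2|\le C\|w\|$. In particular $|c_j|\le Ct^A$. By Lemma \ref{l:z}, the bound \eqref{e:three} therefore holds with $\xi$ in place of $w$. Then \eqref{e:control} gives
\[
\|\xi\|\le Ct^{A+1-M}.
\]

It remains to estimate $c_1$ and $c_2$. We have
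\[
\cD\xi=\cD w-i\dot c_1z_1-i\dot c_2z_2+\Oh(t^{-\infty}),
\]
and $\|\cD e_k\|\le C$. Apply \eqref{e:omega} to the identities $\Omega(\xi,e_k)=0$. This gives
\[
|\Omega(\dot c_1z_1+\dot c_2z_2,e_k)|\le C\big(\|\xi\|+t^{-M}\big),\qquad k=3,4.
\]
By \eqref{e:pair}, $|\dot c_1|+v|\dot c_2|\le Ct^{A+1-M}$. Integration from $T$ yields $|c_j|\le Ct^{2A+2-M}$, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{t:random}}\label{s:final}

Part (i) is Proposition \ref{p:pp}. For (ii), note that $V\le0$ and that $V(x)(\log x)^2\to0$. For every $\mu>0$ there are constants $c,C>0$ such that
\begin{equation}\label{e:two}
c\,g_n\omega_n\le-\ol V(a)\le Cg_n,\qquad a\in[n,n+1],\quad n\ge1 .
\end{equation}
The lower bound comes from the $n$th term of \eqref{e:V}. For the upper bound, $g_j\le Cg_n$ when $j\ge n/2$, and the other terms contribute an exponentially small amount.

The density of $\omega_n$ is bounded, so $\mathbb P(\omega_n<n^{-2})\le Cn^{-2}$ and $\Ex\,\omega_n^{-1/2}<\infty$. By the Borel--Cantelli lemma and the law of large numbers, almost surely
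\[
\omega_n\ge n^{-2}\ \text{ for large }n,\qquad\sum_{j=1}^n\omega_j^{-1/2}=\Oh(n).
\]
This event does not depend on $\mu$. On it, Theorem \ref{t:det} applies with $A=3$ for every $\mu>0$. It gives the convergence in $H^1$, and $\|xu(t)\|=\sqrt{2\mu}\,a(t)+\Oh(a(t)^{1/2})$.

Let $n$ be the integer part of $a(t)$. By \eqref{e:speed} and \eqref{e:two}, for large $t$,
\[
c\sum_{j=1}^{n-1}g_j^{-1/2}\le t\le C\sum_{j=1}^n(g_j\omega_j)^{-1/2}\le Cg_n^{-1/2}\sum_{j=1}^n\omega_j^{-1/2}.
\]
So $t\asymp ng_n^{-1/2}$, which gives the two stated rates. \qed

\appendix

\section{Iteration with Cauchy estimates}\label{a:iter}

This appendix proves the version of Neishtadt's argument \cite{nei} used in Proposition \ref{p:approx}. Consider a complex vector space with a family of Banach norms $\|\cdot\|_b$, uniformly equivalent for $|b-b'|\le2$. Recall that $\eps(b)\log b\to0$, and that $\eps(b)\asymp\eps(b')$ for $|b-b'|\le2$.

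\begin{lem}\label{l:iter}
Let $\Phi_0(a,Z)$ be a vector and $\Phi_1(a,Z)$ a bounded operator. Suppose that for each large $b$ they are holomorphic on $\{|a-b|<\rho,\ \|Z\|_b<r\}$, and that on this set
\[
\|\Phi_0(a,0)\|_b\le d(b),\qquad\|D_Z\Phi_0\|_b\le\tfrac14,\qquad\|\Phi_1\|_b+\|D_Z\Phi_1\|_b\le C\eps(b),
\]
where $d(b)\to0$. Then there is a smooth function $Z(a)$, defined for large real $a$, such that
\[
\|\D_a^kZ\|_a\to0\quad\text{for all }k\ge0,\qquad\|Z-\Phi_0(a,Z)-\Phi_1(a,Z)\D_aZ\|_a=\Oh(a^{-\infty}).
\]
Each $Z(a)$ is a convex combination of the iterates
\[
Z_0=0,\qquad Z_{n+1}=\Phi_0(a,Z_n)+\Phi_1(a,Z_n)\D_aZ_n .
\]
\end{lem}

\begin{proof}
Fix a large $b$, and put $d=d(b)$ and $N=N(b)=\lfloor c/\eps(b)\rfloor$ with $c>0$ small. Let $D_n$ be the disc with center $b$ and radius $\rho(1-\frac n{2N})$. We claim that for $0\le n\le N$ the iterate $Z_{n+1}$ is holomorphic on $D_n$, with
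\begin{equation}\label{e:geom}
\|Z_{n+1}-Z_n\|_b\le2^{-n}d\qquad\text{on }D_n .
\end{equation}
This is clear for $n=0$. Suppose that it holds up to $n-1$. Then $Z_n$ and $Z_{n-1}$ are bounded by $2d<r$ on $D_{n-1}$, and
\begin{multline*}
Z_{n+1}-Z_n=\Phi_0(a,Z_n)-\Phi_0(a,Z_{n-1})+\Phi_1(a,Z_n)\D_a(Z_n-Z_{n-1})\\+\big(\Phi_1(a,Z_n)-\Phi_1(a,Z_{n-1})\big)\D_aZ_{n-1}.
\end{multline*}
By Cauchy's estimate, the norm of this expression on $D_n$ is at most
\[
\Big(\frac14+C\eps(b)\frac{2N}\rho(1+2d)\Big)2^{-(n-1)}d .
\]
For small $c$ the first factor is at most $\frac12$, which proves the claim.

The formula for the iterates does not involve $b$, so the functions constructed near different points $b$ agree. Let $\chi_j=\chi(\cdot-j)\ge0$, $j\in\Z$, be a smooth partition of unity with $\chi$ supported in $(-1,1)$. Put $n_j=\lfloor c'/\eps(j)\rfloor$. If $c'$ is small, then $c''N(b)\le n_j\le N(b)$ whenever $|j-b|\le2$, for some $c''>0$. Define
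\[
Z=\sum_j\chi_jZ_{n_j}.
\]
Near $b$ we have $Z-Z_N=\sum_j\chi_j(Z_{n_j}-Z_N)$. By \eqref{e:geom} and Cauchy's estimates on $D_N$, each derivative of $Z-Z_N$ at $b$ is $\Oh(2^{-c''N})$, and each derivative of $Z_N$ is $\Oh(d)$. The error of $Z_N$ in the equation is $Z_N-Z_{N+1}=\Oh(2^{-N})$. So the error of $Z$ at $b$ is $\Oh(2^{-c''N})$. Since $N(b)/\log b\to\infty$, the lemma follows.
\end{proof}

\section{Localization for the linear operator}\label{a:loc}

Let $V$ be given by \eqref{e:V} and \eqref{e:g}. We follow \cite{kls} and \cite{ls}, with an extra conjugation which removes the mean of $V$. Put
\[
\Sigma_n=\sum_{j=1}^ng_j^2,\qquad\hat f(k)=\int f(x)e^{ikx}dx,
\]
and note that $\Sigma_n/\log n\to\infty$. For $k>0$ let $M_n\in SL_2(\R)$ be the transfer matrix from $0$ to $n$ for the equation $H\psi=\frac12k^2\psi$, acting on $\Psi=(\psi,\psi'/k)$.

\begin{lem}\label{l:lyap}
Fix $k>0$ with $k\notin\frac\pi2\Z$. Almost surely,
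\begin{equation}\label{e:lyap}
\lim_{n\to\pm\infty}\frac{\log\|M_n\|}{\Sigma_{|n|}}=\Lambda(k),\qquad\text{where}\quad\Lambda(k)=\frac{\operatorname{Var}(\omega_0)\,|\hat f(2k)|^2}{2k^2}.
\end{equation}
\end{lem}

\begin{proof}
By reflection it suffices to treat $n\to+\infty$. Let $T(s)$ be the transfer matrix across $[0,1]$ for the potential $-sf$. With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ we have $T(0)=e^{kJ}$ and
\[
B:=T(0)^{-1}T'(0)=-\frac2k\int_0^1f(x)\,e^{-kxJ}\begin{pmatrix}0&0\\1&0\end{pmatrix}e^{kxJ}dx .
\]
The symmetric part of $B$ has eigenvalues $\pm\ell$, where $\ell=|\hat f(2k)|/k$.

Since $|\operatorname{tr}T(0)|<2$, for small $s$ we can write $T(s)=C(s)e^{k(s)J}C(s)^{-1}$, with $C$ and $k(\cdot)$ smooth, $C(0)=I$ and $k(0)=k$. Put
\[
s_n=g_n\Ex\,\omega_0,\qquad\zeta_n=\omega_n-\Ex\,\omega_0,\qquad Y_n=C(s_n)^{-1}\Psi(n),
\]
starting from a fixed nonzero vector at a large fixed $n_0$. Taylor's formula gives
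\[
Y_{n+1}=\big(I+\Oh(g_n-g_{n+1})\big)\,e^{k(s_n)J}\exp\big(g_n\zeta_nB_n+g_n^2\zeta_n^2B'+o(g_n^2)\big)Y_n ,
\]
with deterministic traceless matrices $B'$ and $B_n\to B$. Write $Y_n/|Y_n|=\mathbf e_n=(\cos\varphi_n,\sin\varphi_n)$. Then $\varphi_{n+1}-\varphi_n\to-k$ modulo $2\pi$, and
\begin{equation}\label{e:incr}
\log\frac{|Y_{n+1}|}{|Y_n|}=g_n\zeta_n\,B_n\mathbf e_n\cdot\mathbf e_n+g_n^2\zeta_n^2h(\varphi_n)+o(g_n^2)+\Oh(g_n-g_{n+1}).
\end{equation}
Here, with $\mathbf e=(\cos\varphi,\sin\varphi)$,
\[
h(\varphi)=B'\mathbf e\cdot\mathbf e+\tfrac12|B\mathbf e|^2+\tfrac12B^2\mathbf e\cdot\mathbf e-(B\mathbf e\cdot\mathbf e)^2 .
\]
This is a trigonometric polynomial with frequencies $0,\pm2,\pm4$. Its first term has mean zero, the next two together have mean $\ell^2$, and the last has mean $-\ell^2/2$. So $h$ has mean $\ell^2/2$.

The angle $\varphi_n$ depends only on the $\omega_j$ with $j<n$. Hence $g_n\zeta_nB_n\mathbf e_n\cdot\mathbf e_n$ and $g_n^2(\zeta_n^2-\Ex\,\zeta_n^2)h(\varphi_n)$ are martingale differences of size $\Oh(g_n)$. Since $\sum g_n^2/\Sigma_n^2<\infty$, martingale convergence and Kronecker's lemma show that their partial sums are almost surely $o(\Sigma_n)$. For $l=2,4$, summation by parts gives
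\[
(1-e^{-ilk})\sum_{j=n_0}^ng_j^2e^{il\varphi_j}=\sum_{j=n_0}^ng_j^2\big(e^{il\varphi_j}-e^{il\varphi_{j+1}}\big)+o(\Sigma_n)=o(\Sigma_n),
\]
and $e^{-ilk}\ne1$. Summing \eqref{e:incr}, we find $\log|Y_n|=(\Lambda(k)+o(1))\Sigma_n$. Applying this to two independent initial vectors proves \eqref{e:lyap}.
\end{proof}

\begin{prop}\label{p:pp}
Almost surely $H$ has pure point spectrum.
\end{prop}

\begin{proof}
Call $E=k^2/2>0$ \emph{good} if \eqref{e:lyap} holds and $\Lambda=\Lambda(k)>0$. We first show that at a good energy every polynomially bounded solution is in $L^2$.

Let $\mathbf u_n$ be a unit vector with $|M_n\mathbf u_n|=\|M_n\|^{-1}$. Then
\[
\|M_{n+1}\|\,|\sin\angle(\mathbf u_n,\mathbf u_{n+1})|\le|M_{n+1}\mathbf u_n|\le C\|M_n\|^{-1}.
\]
The series $\sum e^{-c\Sigma_n}$ converges for every $c>0$. So, after a choice of signs, $\mathbf u_n$ converges to a unit vector $\mathbf u$, with $|\mathbf u_n-\mathbf u|\le e^{-(2\Lambda-o(1))\Sigma_n}$. It follows that $|M_n\mathbf u|\le e^{-(\Lambda-o(1))\Sigma_n}$. Thus there is a nonzero solution $\psi_+$ which decays at $+\infty$, with its derivative, faster than any power. There is a similar solution $\psi_-$ at $-\infty$. A polynomially bounded solution has a polynomially bounded derivative, so its Wronskians with $\psi_\pm$ vanish. It is therefore in $L^2$.

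The entire function $\hat f$ has only countably many zeros. By Lemma \ref{l:lyap} and Fubini's theorem, the Borel set $\mathcal Z$ of positive energies which are not good almost surely has Lebesgue measure zero. This set does not depend on $\omega_0$.

We use two standard results. The first is spectral averaging \cite{ch}: if $H_s=H_0-sf$ with $f\ge0$ bounded, and $\mathcal Z$ is a Lebesgue null set, then $f^{1/2}\mathbf 1_{\mathcal Z}(H_s)f^{1/2}=0$ for almost every $s$. The second is that $H$ has an expansion in polynomially bounded generalized eigenfunctions \cite[Section C.5]{si2}.

Since $\omega_0$ has a density, almost surely $f^{1/2}\mathbf 1_{\mathcal Z}(H)f^{1/2}=0$. A nonzero solution of $H\psi=E\psi$ has isolated zeros, so $f^{1/2}\psi\neq0$. The eigenfunction expansion then gives $\mathbf 1_{\mathcal Z}(H)=0$. Hence spectrally almost every $E>0$ is good and has a nonzero polynomially bounded solution, and so is an eigenvalue. There are only countably many eigenvalues, so the spectral measure is pure point on $(0,\infty)$. The negative spectrum is discrete because $V\to0$, and the proof is complete.
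\end{proof}

\end{document}
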